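\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}^2}
\newcommand{\PSL}{\mathrm{PSL}_2(\mathbb{R})}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\Ad}{\operatorname{Ad}}

\title[Holonomies of cone surfaces]{Colliding cone points and holonomies of hyperbolic cone surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be the space of representations of a punctured surface group in $\PSL$ which send the peripheral loops to rotations of prescribed angles in $(0,2\pi)$, and whose volume is the positive area given by the Gauss--Bonnet formula. We prove that $X$ is exactly the set of holonomies of hyperbolic cone surfaces with these angles, provided that cone points are allowed to merge. No merging is needed outside an explicit countable union of submanifolds of codimension two. This exceptional set cannot be reduced in general, even among representations with dense image. The problem was raised by Deroin and Tholozan.
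\end{abstract}

\maketitle

\section{Introduction and statements}

\subsection{A question about triangulations}

Let $S$ be a closed oriented surface of genus $g$, with a non-empty set $P=\{p_1,\dots,p_n\}$ of marked points, and fix angles $\theta_1,\dots,\theta_n\in(0,2\pi)$. Consider a morphism $\rho\colon\pi_1(S\setminus P)\to\PSL$ which sends the counterclockwise loop around each $p_i$ to a counterclockwise rotation of angle $\theta_i$.

An arc between marked points determines two such rotations, up to simultaneous conjugacy. We call the distance between their centres the \emph{$\rho$-length} of the arc. In the same way, each face of a triangulation with vertex set $P$ determines an oriented triangle in $\HH$. The sum of the signed areas of these triangles is independent of the triangulation, and is called the \emph{volume} $\Vol(\rho)$. When all the triangles are positively oriented, they glue up to a hyperbolic cone surface with holonomy $\rho$. Can the triangulation be chosen so that this happens, with cone angles $\theta_i$?

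Put $\kappa_i=2\pi-\theta_i$, and $\kappa(Z)=\sum_{p_i\in Z}\kappa_i$ for $Z\subset S$. A hyperbolic metric with cone angles $\theta_i$ has area
\[A=\kappa(S)-2\pi\chi(S),\]
and we assume throughout that $A>0$. Let $X_\theta$ be the space of conjugacy classes of morphisms as above with $\Vol(\rho)=A$. It is a manifold of dimension $6g-6+2n$. We say that $\rho$ is \emph{pinched} if there is an embedded arc of $\rho$-length zero between two distinct points $p_i$, $p_j$ with $\theta_i+\theta_j>2\pi$.

\begin{theorem}\label{ThmOrdinary}
Every non-pinched representation in $X_\theta$ is the holonomy of a hyperbolic metric on $S$ with cone angle $\theta_i$ at $p_i$ and no other singularity. The holonomies of such metrics form an open subset of $X_\theta$, whose complement lies in a countable union of submanifolds of codimension two.
\end{theorem}

The hypothesis cannot be weakened in general.

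\begin{theorem}\label{ThmSharp}
Let $g\geq1$, $n=2$ and $\theta_1\in(0,2\pi)$. Put $\theta_2=2\pi-\theta_1+\varepsilon$, where $\varepsilon>0$ is small enough in terms of $g$ and $\theta_1$. A representation in $X_\theta$ is the holonomy of a hyperbolic metric with cone angles $\theta_1,\theta_2$ if and only if it is not pinched. Pinched representations exist, and they have dense image when $\theta_1/\pi$ is irrational.
\end{theorem}

\subsection{Stable cone structures}

The exceptions disappear once cone points may merge, as they do in B.~Hassett's moduli spaces of weighted curves \cite{Hassett}.

\begin{definition}
A \emph{stable cone structure} consists of disjoint closed discs $D_1,\dots,D_l\subset S$, whose interiors cover $P$ and which satisfy $0<\kappa(D_j)<2\pi$, together with a hyperbolic metric on the surface obtained by collapsing each disc to a point. This metric has angle $2\pi-\kappa(D_j)$ at the image of $D_j$, and is smooth elsewhere. Its holonomy is extended to $\pi_1(S\setminus P)$ by sending the loop around $p_i\in D_j$ to the rotation of angle $\theta_i$ about the corresponding cone point. The structure is \emph{ordinary} if each disc contains a single marked point.
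\end{definition}

Theorem~\ref{ThmOrdinary} will be deduced from the following characterisation.

\begin{theorem}\label{ThmStable}
For all $g$, $n$ and $\theta\in(0,2\pi)^n$ with $A>0$, a representation is the holonomy of a stable cone structure if and only if it belongs to $X_\theta$.
\end{theorem}

\subsection{Holonomies of singular hyperbolic metrics}

For closed surfaces, W.~Goldman \cite{Goldman88} proved that the representations of volume $-2\pi\chi(S)$ are the holonomies of smooth hyperbolic metrics. Theorem~\ref{ThmStable} is the counterpart of this result for cone angles less than $2\pi$. Goldman also conjectured \cite[Conjecture~3.9]{Goldman06} that a closed surface group representation with dense image and positive volume is the holonomy of a branched metric; S.~P.~Tan \cite{Tan} had found discrete representations which are not. By Theorem~\ref{ThmSharp}, density does not suffice in the presence of cone points.

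Cone metrics with given angles are parametrised by Teichm\"uller space \cite{McOwen,Troyanov}. Their holonomy map was studied locally in \cite{Luo,Mondello10}, and the topology of $X_\theta$ was determined in \cite{Mondello16}. For the torus with one cone point, the image of this map is described in \cite{Goldman03}; see also \cite{Mathews}.

B.~Deroin and N.~Tholozan \cite{DT26} recently characterised the holonomies of closed surfaces with one branch point. They raise there the problem of cone angles in $(0,2\pi)$, to which they expect their strategy to apply. They also announce a solution by G.~Mondello and N.~Tholozan when $\theta_i+\theta_j\leq2\pi$ for all $i\neq j$. In that range no representation is pinched, and Theorem~\ref{ThmOrdinary} gives the whole of $X_\theta$. Outside it cone points can collide, and most of the present article deals with these collisions. We do not decide, for general angles, which pinched representations also come from ordinary structures. Some of them do: see Section~\ref{SecRemarks}.

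\subsection{Brief outline of the proofs}

The plan comes from the work of J.~March\'e and M.~Wolff on sextuples of half-turns \cite{MW}. They decrease a size function along a mapping class group orbit until the orbit accumulates on a singular configuration. They then study a neighbourhood of this configuration by means of Euclidean configurations and an invariant Hermitian form.

Our first size function is the area of equivariant maps. Following \cite{DT26}, we take the limit of a minimising sequence on a nodal surface, and we eventually glue pieces along curves of constant curvature. The Gauss--Bonnet formula shows that the limit is a hyperbolic metric outside some discs.

These discs may have negative area, in which case they carry the supra-maximal representations of \cite{DT19}. We cancel part of this area against the neighbouring piece, using the chains of triangles of \cite{DT19,Maret}. A disc may however lie infinitely far down a cusp. It must then be brought back first, by a long sequence of braid moves.

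On the remaining discs all the centres collide. After rescaling they form a Euclidean configuration, on which braids act by isometries. This is the setting of P.~Deligne and G.~Mostow \cite{DM} and of W.~Thurston \cite{Thurston}, and a version of Thurston's completeness argument provides a flat structure, which we deform. When the disc has total curvature exactly $2\pi$, a further reduction of size is needed before rescaling.

\subsection{Organisation of the article}

Section~\ref{SecConfig} collects facts on products of rotations. Section~\ref{SecArea} describes the limit of a minimising sequence, and Section~\ref{SecSing} treats colliding centres. The three theorems are proved in Section~\ref{SecProofs}.

\section{Configurations of rotations}\label{SecConfig}

By a \emph{rotation} we mean a non-trivial elliptic isometry. A parabolic isometry is \emph{positive} if it is conjugate in $\PSL$ to $z\mapsto z+1$ on the upper half-plane, and \emph{negative} otherwise. Positive parabolics are limits of small counterclockwise rotations.

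\subsection{Volume}

The volume is defined for all representations of surfaces of finite type \cite{KM,BIW}; see also \cite[Section~1]{DT26}. We treat boundary components as punctures. An equivariant map from the universal cover to $\HH$ is \emph{admissible} if it is locally Lipschitz, and locally constant over a neighbourhood of each puncture. We use the following properties, taken from these references.

\begin{itemize}
\item[(V1)] The volume is continuous. It is invariant under conjugacy and under orientation-preserving homeomorphisms, and additive when the surface is cut along essential simple closed curves.
\item[(V2)] Modulo $2\pi$, it is minus the sum of the rotation numbers of the counterclockwise peripheral loops.
\item[(V3)] It equals the signed area of any admissible map. For the holonomy of a metric of finite area with cone points, branch points and cusps, it equals the area, or its opposite if the developing map reverses orientation.
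\end{itemize}

\begin{lemma}\label{LemCocompact}
Suppose that each peripheral loop is sent to a rotation or to the identity, and at least one to a rotation. If $\Vol(\rho)\neq0$, then the image of $\rho$ is dense or is a cocompact lattice.
\end{lemma}

\begin{proof}
Otherwise the image fixes a point of $\HH$, preserves a line, or is discrete and not cocompact. In each case it preserves a tree in $\HH$, possibly a point or a line, containing the centres of its rotations. There is an admissible map with values in this tree, so the volume is zero.
\end{proof}

\subsection{Orbit curves}\label{SecOrbit}

Write an isometry $h\neq1$ as $\exp\eta$. If $h$ is a rotation, we choose $\eta$ counterclockwise, of angle in $(0,2\pi)$. An \emph{orbit curve} of $h$ is a non-constant curve $s\mapsto\exp(s\eta)x$, and its \emph{length} is that of the part $0\leq s\leq1$. Two distinct orbit curves of $h$ bound an equivariantly immersed strip. An orbit curve is determined by its length and, if $h$ is hyperbolic, by the side of the axis on which it lies.

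Suppose that $h_k$ converges to a positive parabolic. For large $k$, the element $h_k$ is a small counterclockwise rotation, a positive parabolic, or hyperbolic. Its orbit curves through a fixed compact set turn left. In the hyperbolic case they therefore lie \emph{to the right of the axis}.

Suppose that equivariant maps are given on two adjacent subsurfaces, and that both parametrise the same orbit curve on the common boundary. The two parametrisations are equivariantly isotopic. After an isotopy in a collar the maps fit together, with no change of area. If both are orientation-preserving developing maps, so is the result.

\subsection{Products of rotations}

A \emph{configuration} is a sequence $(r_1,\dots,r_m)$ of \emph{clockwise} rotations, of angles $\kappa_1,\dots,\kappa_m\in(0,2\pi)$ and centres $x_1,\dots,x_m$. We put
\[\kappa=\kappa_1+\dots+\kappa_m,\qquad h_j=r_1\cdots r_j,\qquad h=h_m.\]
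The configuration is \emph{singular} if all its centres coincide. Restricting an element of $X_\theta$ to a disc gives a configuration, whose product $h$ is the holonomy of the counterclockwise boundary. Changes of marking of the disc are generated by the braid moves
\[(r_i,r_{i+1})\longmapsto(r_{i+1},\,r_{i+1}^{-1}r_ir_{i+1}).\]
For half-turns these are the leapfrog moves of \cite{MW}. Two configurations are \emph{equivalent} if they are related by braid moves and conjugacy.

Lift $r_i$ to the homeomorphism $\tilde r_i$ of the universal cover of $\partial\HH$ with clockwise translation number $\kappa_i$. Let $\beta_j$ be the clockwise translation number of $\tilde h_j=\tilde r_1\cdots\tilde r_j$. The volume of the configuration is
\begin{equation}\label{EqVol}
\Vol=\kappa-\beta_m.
\end{equation}
Indeed, both sides are continuous in the centres, they are congruent modulo $2\pi$ by (V2), and they vanish on singular configurations.

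\begin{lemma}\label{LemTwo}
Consider two clockwise rotations of angles $\beta,\kappa'\in(0,2\pi)$, with centres at distance $d$. Let $\beta'$ be the clockwise translation number of the product of their lifts. Half the trace of the product is, up to sign,
\begin{equation}\label{EqTrace}
\cos\frac{\beta+\kappa'}2-\sin\frac\beta2\,\sin\frac{\kappa'}2\,(\cosh d-1).
\end{equation}
\begin{enumerate}
\item Suppose $\beta+\kappa'<2\pi$. As $d$ increases, the product is first a clockwise rotation whose angle $\beta'$ increases from $\beta+\kappa'$ to $2\pi$, then a positive parabolic, then hyperbolic. In the first two cases, if $d>0$, the pair is the holonomy of a negatively oriented sphere with cone angles $\beta$, $\kappa'$, $2\pi-\beta'$ and area $\beta'-\beta-\kappa'$.
\item Suppose $\beta+\kappa'=2\pi+e$ with $e\geq0$. Then $\beta'\geq2\pi$, and the product is the identity, a clockwise rotation of angle at most $e$, a negative parabolic, or hyperbolic.
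\end{enumerate}
\end{lemma}

\begin{proof}
Write each rotation as a product of two reflections, one of them in a line through both centres. The product is then the product of the reflections in the two other lines, and \eqref{EqTrace} is the law of cosines. If $\beta+\kappa'<2\pi$ and these lines meet in $\overline{\HH}$, the three lines bound a triangle with angles $\beta/2$, $\kappa'/2$ and $\pi-\beta'/2$. The sphere is its double, an angle zero meaning a cusp. The case $e>0$ is the mirror image of this one, and the case $e=0$ follows from \eqref{EqTrace}. The value of $\beta'$ is determined by continuity in $d$.
\end{proof}

\subsection{Discs of negative volume}

\begin{lemma}\label{LemChain}
Consider a configuration of volume $-a<0$. Suppose that $h$ is a counterclockwise rotation of angle $\alpha\in(0,2\pi)$, or that $h$ is a positive parabolic and $\alpha=0$. Suppose also that $\kappa+a+\alpha=2\pi$. Then for every small $\varepsilon>0$ there is an equivariant map of the disc, admissible at the marked points and of unsigned area less than $a$, which sends the boundary to the orbit curve of length $\varepsilon$.
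\end{lemma}

\begin{proof}
The configuration is not singular, so some centre is not fixed by $h$. After braid moves we may assume that it is $x_m$.

By \eqref{EqVol} we have $\beta_m=2\pi-\alpha$, so $\tilde h_m$ moves no point clockwise by more than $2\pi$. Each $\tilde r_i$ moves every point strictly clockwise. For $j<m$, it follows that $\tilde h_j$ moves every point by an amount in $(0,2\pi)$. Thus $h_j$ is a rotation and $\beta_j\in(0,2\pi)$.

For $2\leq j\leq m$, the pair $(h_{j-1},r_j)$ is therefore in case (1) of Lemma~\ref{LemTwo}. Cut the disc into the corresponding pairs of pants. Map each of them by the developing map of its sphere, or by a constant map if its two centres coincide, and collapse each cutting curve to the centre of its holonomy. The total area is
\[\sum_{j=2}^m(\beta_j-\beta_{j-1}-\kappa_j)=\beta_m-\kappa=a.\]
The last sphere is non-degenerate, since $h$ does not fix $x_m$. It has a cone point of angle $\alpha$, or a cusp, at the fixed point of $h$. We remove the neighbourhood of this point bounded by the orbit curve of length $\varepsilon$.
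\end{proof}

\section{Reduction of area}\label{SecArea}

In this section we fix $\rho\in X_\theta$ and find a degenerate structure on which its orbit accumulates.

\begin{proposition}\label{PropLimit}
There are representations $\rho_k$ in the orbit of $\rho$ under the pure mapping class group, and a possibly empty multicurve in $S\setminus P$, with the following properties. On each complementary piece, $\rho_k$ converges after conjugation. Each piece is of one of two types.
\begin{itemize}
\item[(HYP)] The limit is the holonomy of a hyperbolic metric of finite area. This metric has angle $\theta_i$ at each marked point $p_i$, a cusp or a cone point in place of each boundary curve, and no other singularity.
\item[(SING)] The piece is a disc $Z$ with $\kappa(Z)\leq2\pi$, and the limit is a singular configuration.
\end{itemize}
A curve with type \emph{(HYP)} on both sides gives a cusp on both sides. A disc $Z$ of type \emph{(SING)} is adjacent to a piece of type \emph{(HYP)}, whose corresponding end has angle $2\pi-\kappa(Z)$.
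\end{proposition}

We will need the following lemma, which is proved at the end of the section.

\begin{lemma}\label{LemPush}
Suppose that a sequence of configurations, with fixed angles, converges to a configuration of product $1$ and non-zero volume. Suppose that their products are conjugate to elements converging to a positive parabolic. Then, along a subsequence, they are equivalent to configurations converging to one whose product is a positive parabolic.
\end{lemma}

\subsection{The limit of a minimising sequence}

This step follows \cite{DT26}. Let $\mathcal A$ be the infimum of the unsigned areas of admissible $\rho$-equivariant maps. It can be computed with smooth maps.

The bound $\Area(f)\geq\mathcal A$ persists if, near some punctures, $f$ only has finite energy for a conformal structure on $S$. Indeed, there are then small circles around such a puncture whose images are arbitrarily short. These images are close to the centre of the peripheral rotation, and can be coned off to it with arbitrarily small area.

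Let $f$ be smooth and admissible, and let $g_0$ be a metric on $S$. For the metric $f^*g_{\HH}+\delta g_0$, the energy $E(f)=\frac12\int|df|^2$ is at most the total area of that metric, which tends to $\Area(f)$ as $\delta\to0$. Since $\rho$ has no fixed point at infinity, there is an equivariant harmonic map on $S\setminus P$ of no greater energy \cite{Corlette,KM}. We obtain conformal structures on $S$ and harmonic maps $f_k$ with
\begin{equation}\label{EqMin}
\mathcal A\leq\Area(f_k)\leq E(f_k)\longrightarrow\mathcal A.
\end{equation}

Give $S\setminus P$ the complete hyperbolic metrics in these conformal classes. By Deligne--Mumford compactness, we may extract a subsequence and apply diffeomorphisms so that the metrics converge, outside a multicurve, to complete metrics of finite area. This replaces $\rho$ by a sequence $\rho_k$ in its orbit.

Harmonic maps to $\HH$ of bounded energy satisfy uniform interior derivative bounds. Hence on each piece $Y$, after composing with isometries and extracting again, $f_k$ converges smoothly on compact sets to a harmonic map $f_Y$, and $\rho_k$ converges. By \eqref{EqMin}, the energy and area densities of $f_Y$ agree. Thus $f_Y$ is weakly conformal, and so holomorphic or antiholomorphic. If $f_Y$ is not constant, we call $Y$ \emph{positive} or \emph{negative} accordingly.

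We describe the ends of a positive piece. Near an end, $f_Y$ is a holomorphic map $F$ on a half-plane, with $F(z+1)=hF(z)$. By the Schwarz lemma, $h$ is not hyperbolic. Put $w=e^{2\pi iz}$. If $h$ is a rotation or the identity, the removable singularity theorem gives $F=e^{i\alpha z}G(w)$ in a suitable disc model, with $\alpha>0$ and $G(0)\neq0$. The induced metric then has a cone point of angle $\alpha$. If $h$ is parabolic, write it as a translation by $\pm1$ of the upper half-plane. Then $e^{2\pi iF}$ is a bounded function of $w$ with winding number $\pm1$, so it has a simple zero at $0$. Thus $h$ is positive and the end is a cusp, for which we put $\alpha=0$. In all cases $h$ has rotation number $\alpha$ modulo $2\pi$, and there are finitely many branch points. Negative pieces have the mirror description.

\subsection{Proof of Proposition~\ref{PropLimit}}

\subsubsection{Counting the area}

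By (V1) and (V3), $A$ is the total area of the positive pieces minus that of the negative pieces. In particular, positive pieces exist. Let $Z$ range over the connected components of the union of the closures of the other pieces. Let $a_Z\geq0$ be the total area of the negative pieces in $Z$, and let $\alpha_Z$ be the sum of the angles of the ends of positive pieces adjacent to $Z$.

Let $b$ be the number of branch points in positive pieces, counted with multiplicity. For $p_i$ in a positive piece, let $\alpha_i$ be the angle at $p_i$. Let $\alpha_+$ be the sum of the angles on both sides of all curves having positive pieces on both sides. Applying the Gauss--Bonnet formula to the positive pieces, and comparing with $A=\kappa(S)-2\pi\chi(S)$, we get
\begin{equation}\label{EqCount}
2\pi b+\alpha_++\sum_i(\alpha_i-\theta_i)+\sum_Z\bigl(\kappa(Z)+a_Z+\alpha_Z-2\pi\chi(Z)\bigr)=0.
\end{equation}

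Every term is non-negative. First, $\alpha_i$ is positive and congruent to $\theta_i\in(0,2\pi)$. Next, if $Z$ is not a disc then its term is strictly positive, because an annulus $Z$ must contain a marked point. Finally, if $Z$ is a disc, then $\kappa(Z)+a_Z+\alpha_Z$ is positive, and it is a multiple of $2\pi$ by (V2).

Hence all terms vanish. The positive pieces are of type (HYP), they meet each other along cusps, and each $Z$ is a disc with
\begin{equation}\label{EqDisc}
\kappa(Z)+a_Z+\alpha_Z=2\pi.
\end{equation}

\subsubsection{Convergence on the discs}

A curve of the multicurve in the interior of $Z$ bounds a disc $Z'\subset Z$, with $0<\kappa(Z')<\kappa(Z)$. By \eqref{EqVol}, its clockwise translation number tends to $\kappa(Z')+a_{Z'}$, which lies in $(0,2\pi)$ by \eqref{EqDisc}. Its limiting holonomy is thus a rotation in both adjacent pieces. The centre stays bounded in both normalisations, so these differ by bounded isometries.

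Therefore, after conjugation and extraction, $\rho_k$ converges on the whole of $Z$, to a configuration of volume $-a_Z$. If $a_Z=0$, all the limit maps in $Z$ are constant, and adjacent pieces have the same fixed point. The configuration is then singular. It only remains to prove that $a_Z=0$, for we can then discard the curves interior to the discs $Z$.

\subsubsection{Cancelling negative area}

Suppose that $a_Z>0$. Let $Y$ be the positive piece adjacent to $Z$, and let $h$ be the product of the limiting configuration on $Z$.

If $\alpha_Z>0$, then $h$ is a counterclockwise rotation of angle $\alpha_Z$. If $\alpha_Z=0$, then $h$ is parabolic or trivial. When it is parabolic, the piece of $Z$ next to $\partial Z$ is negative and has a cusp there. Its peripheral holonomy $h^{-1}$ is then negative, so $h$ is positive. When $h$ is trivial, Lemma~\ref{LemPush} applies, since $\rho_k(\partial Z)$ converges to a positive parabolic in the normalisation of $Y$.

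In all cases, after changing the markings of $Z$ and conjugating, the restrictions of $\rho_k$ to $Z$ converge to a configuration satisfying the hypotheses of Lemma~\ref{LemChain}. Its volume is still $-a_Z$, by (V1). Fix a small $\varepsilon>0$ and perturb the map given by that lemma. For large $k$ we obtain a $\rho_k$-equivariant map of the disc, of area less than $a_Z$, whose boundary is an orbit curve of length $\varepsilon$.

The end of $Y$ also contains a curve $\gamma$ which $f_Y$ maps to an orbit curve of length $\varepsilon$. It cuts off a tip of some area $v>0$. On the disc bounded by $\gamma$ and containing $Z$, the map $f_k$ has area at least $a_Z+v-o(1)$. Moreover $f_k|_\gamma$ is homotopic to an orbit curve of length $\varepsilon$, by an equivariant homotopy of area $o(1)$.

The two orbit curves belong to the same element $\rho_k(\partial Z)$ and have the same length. If this element is hyperbolic, they both lie to the right of its axis. So they coincide, and we may replace $f_k$ on the disc by the new map. The area drops by at least $v-o(1)$. By \eqref{EqMin} it falls below $\mathcal A$, a contradiction. \qed

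\subsection{Proof of Lemma~\ref{LemPush}}

For configurations near the limit, write $h=\exp\eta$ with $\eta$ small, and regard $\eta$ as a Killing field. Consider the two operations
\[(r_1,\dots,r_m)\mapsto(r_2,\dots,r_m,h^{-1}r_1h),\qquad
(r_1,\dots,r_m)\mapsto(r_2,\dots,r_m,r_1).\]
Both are equivalences. The first preserves $h$, and the second replaces it by $r_1^{-1}hr_1$. Perform $m$ operations in succession, only the $i$-th being of the second kind. This moves the configuration by $O(|\eta|)$ and conjugates $\eta$ by $r_i$. By composing these moves and their inverses, we get for each word $W$ in the $r_i$ an equivalence which moves the configuration by $O(|\eta|)$ and replaces $\eta$ by $\Ad(W)\eta$.

Let $\omega_y(\eta)$ be the counterclockwise angular velocity of $\eta$ at $y\in\HH$, and write $\omega=\omega_o$ for a base point $o$. Thus $\omega(\Ad(W)\eta)=\omega_{W^{-1}o}(\eta)$. Up to a positive factor, the function $y\mapsto\omega_y(\eta)$ is
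\begin{itemize}
\item the $\cosh$ of the distance to the centre, for a counterclockwise rotation;
\item the $\sinh$ of the signed distance to the axis, for a hyperbolic field;
\item plus or minus the exponential of a Busemann function, for a positive or negative parabolic field.
\end{itemize}
In each case, the set where it exceeds $\omega(\eta)$ contains arbitrarily large balls. By Lemma~\ref{LemCocompact}, this set meets the orbit of $o$ under the limiting group.

The unit fields which are not clockwise rotations form a compact set, so finitely many words suffice. We obtain a neighbourhood $U$ of the limit and constants $c,C>0$ with the following property. For every configuration in $U$ whose product is not a small clockwise rotation, some equivalence increases $\omega(\eta)$ by at least $c|\eta|$ and moves the configuration by at most $C|\eta|$.

Fix a small $\delta>0$. Starting from the $k$-th configuration, apply such moves until $\omega(\eta)\geq\delta$. Before the last move, the total displacement is at most $(C/c)(\delta+o(1))$. The last move is also $O(\delta)$, since $|\eta|$ is at most a constant times the distance to the limit. Thus we stay in $U$ if $\delta$ is small and $k$ is large.

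The process stops, because $|\eta|$ is bounded below along it. Indeed, the conjugacy class of $\eta$ is constant. It is either closed and non-zero, or positive parabolic, and in the latter case $\omega(\eta)$ is positive and increasing.

Now extract a limit of the final configurations. Its product has trace $\pm2$ and satisfies $\omega(\eta)\geq\delta$, so it is a positive parabolic. \qed

\section{Neighbourhood of the singular configurations}\label{SecSing}

We now construct structures on the discs of type (SING). In order to rescale, we use the planes
\[M_t=\{z\in\C\,:\,t|z|<1\},\qquad ds=\frac{2|dz|}{1-t^2|z|^2},\qquad 0\leq t\leq1.\]
Thus $M_1=\HH$, the plane $M_0$ is flat, and $z\mapsto z/s$ is a homothety from $M_t$ to $M_{ts}$. Configurations, orbit curves and stable cone structures make sense in each $M_t$. The angles $\kappa_1,\dots,\kappa_m$ are fixed, with sum $\kappa\leq2\pi$.

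\subsection{Caps}

A \emph{cap} for a configuration with $h\neq1$ is a stable cone structure on the closed disc, with this holonomy, whose counterclockwise boundary develops as an orbit curve of $h$. Its \emph{girth} is the length of the boundary. Equivalent configurations have the same caps, up to marking.

\begin{proposition}\label{PropCaps}
Consider configurations in $M_{t_k}$ whose sets of centres have diameter tending to $0$. Suppose either that $\kappa<2\pi$, or that $\kappa=2\pi$, $t_k=1$ and the products are hyperbolic. Then for large $k$ these configurations have caps, of girth tending to $0$.
\end{proposition}

The proof is by induction on $m$. For a singular configuration, and in particular for $m=1$, a small round cone is a cap. From now on $m\geq2$, and we assume the proposition for fewer than $m$ points.

\begin{lemma}\label{LemPerturb}
Let a compact surface carry a stable cone structure modelled on $M_t$, whose discs each contain fewer than $m$ marked points, and whose boundary components develop as orbit curves. Let $t_k\to t$. Let $\rho_k$ be representations in the isometry groups of $M_{t_k}$, with the prescribed angles at the marked points, converging to its holonomy. Suppose that the chosen logarithms of the boundary holonomies also converge. Then for large $k$, $\rho_k$ is the holonomy of a stable cone structure bounded by orbit curves, which converge to the given ones. If the given structure is ordinary, so are the new ones.
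\end{lemma}

\begin{proof}
Remove a small round neighbourhood of each cone point, and thicken the remaining compact surface slightly. All the isometries involved are M\"obius transformations. By the Ehresmann--Thurston principle \cite[Section~I.1.7]{CEG}, the developing map deforms to $\rho_k$-equivariant developing maps. These take values in $M_{t_k}$, since they do so on a compact fundamental domain. Cut them along orbit curves close to the original boundary curves.

On each removed disc, $\rho_k$ converges to a singular configuration with fewer than $m$ points and total curvature less than $2\pi$. By induction it has a cap of girth tending to $0$. The boundary of this cap and the boundary of the hole are concentric circles, the first being the smaller. We insert the annulus between them, as in Section~\ref{SecOrbit}.
\end{proof}

\subsection{A Euclidean model}

A configuration in $M_0$ is given by its centres $x\in\C^m$. Up to translation it is an element of $V=\C^m/\C$, and pure braids act linearly on $V$. For $j<m$, the centre $o_j$ of $h_j$ is a linear function of $x_1,\dots,x_j$. The functions
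\[d_j=x_j-o_{j-1},\qquad 2\leq j\leq m,\]
are linear coordinates on $V$.

Now regard the same points $x_i$, with $|x_i|\leq s$ small, as the centres of a configuration in $M_1$. Hyperbolic and Euclidean rotations agree near $0$ up to cubic terms. Thus a fixed pure braid acts by its Euclidean linear map, up to $O(s^3)$. Likewise, moving $x_1$ back to $0$ is a translation up to $O(s^3)$. For $j<m$, the hyperbolic centre of $h_j$ is an odd analytic function of $x$, and equals $o_j+O(s^3)$. Formula \eqref{EqTrace} then gives
\begin{equation}\label{EqBeta}
\beta_j=\beta_{j-1}+\kappa_j+c_j|d_j|^2+O(s^4),
\end{equation}
with a constant $c_j>0$, whenever $\kappa_1+\dots+\kappa_j<2\pi$.

Let $\Omega$ be the space of non-singular flat configurations with $h\neq1$, up to orientation-preserving similarity.

\begin{lemma}\label{LemIsom}
If $\kappa<2\pi$, then $\Omega=\mathbb P(V)$, and pure braids preserve the positive definite Hermitian form $q=\sum_{j=2}^mc_j|d_j|^2$.

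If $\kappa=2\pi$, then pure braids preserve $d_m$, and $\Omega$ is the affine space $\{d_m=1\}$. They act on it by isometries for the form $q=\sum_{j=2}^{m-1}c_j|d_j|^2$.
\end{lemma}

\begin{proof}
If $\kappa<2\pi$, then $\beta_m=\kappa+q+O(s^4)$. Since $\beta_m$ is invariant under braids, so is its quadratic part.

If $\kappa=2\pi$, the Euclidean product is the translation by a fixed non-zero multiple of $d_m$, so $d_m$ is invariant. For the hyperbolic product, \eqref{EqTrace} gives
\begin{equation}\label{EqWall}
\tfrac12|\tr h|=\cos\frac e2+\sin\frac{\beta_{m-1}}2\,\sin\frac{\kappa_m}2\,(\cosh d-1),
\end{equation}
where $e=\beta_{m-1}+\kappa_m-2\pi=q+O(s^4)$ and $d=2|d_m|+O(s^3)$. When $d_m=O(s^3)$, this equals $1-q^2/8+O(s^6)$. Hence the restriction of $q$ to $\ker d_m$ is invariant.
\end{proof}

\begin{lemma}\label{LemFlat}
Every element of $\Omega$ has a flat cap. Moreover, some compact subset of $\Omega$ meets every orbit of the pure braid group.
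\end{lemma}

\begin{proof}
Let $\mathcal G\subset\Omega$ be the set of configurations having a cap. It is invariant. In a cap for a non-singular configuration, no disc contains all $m$ points. So $\mathcal G$ is open, by Lemma~\ref{LemPerturb}.

A flat cap extends, by adding a conical or cylindrical end, to a complete cone metric on the plane. The result is conformally $\C$. Up to scale its metric is $|\sigma_z|$, where
\[\sigma_z=\prod_{i=1}^m(\zeta-z_i)^{-\kappa_i/2\pi}\,d\zeta\]
and merged points have the same $z_i$. Indeed, the logarithm of the ratio of the two metrics is harmonic and bounded. Conversely, if the $z_i$ are not all equal, then each group of equal points has total curvature less than $2\pi$, and $|\sigma_z|$ gives a cap.

The configuration of this last cap belongs to $\Omega$. To see this, note that a shortest segment between two distinct cone points has positive length, so the configuration is not singular. If $\kappa=2\pi$, the end is a cylinder, so $h\neq1$. In particular $\mathcal G$ is not empty.

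We claim that every sequence in $\mathcal G$ has, after applying pure braids, a subsequence converging in $\mathcal G$. Normalise the corresponding points by $\sum z_i^k=0$ and $\sum|z_i^k|^2=1$, and extract a limit $z^\infty$. Mark the structures by straight segments from a generic distant base point. The order of the segments may be assumed constant, and a fixed braid restores the original order of the labels. The centres are the integrals of $\sigma_{z^k}$ along these segments.

If the points indexed by $J$ have a common limit, then $\kappa_J=\sum_{i\in J}\kappa_i<2\pi$. By H\"older's inequality, the part of a segment within distance $r$ of this limit contributes $O(r^{1-\kappa_J/2\pi})$, uniformly in large $k$. So the integrals converge to those of $\sigma_{z^\infty}$, which proves the claim.

By Lemma~\ref{LemIsom}, $\Omega$ is a connected Riemannian manifold on which pure braids act isometrically. Suppose that $\mathcal G\neq\Omega$. The distance to $\Omega\setminus\mathcal G$ is then invariant, continuous and positive on $\mathcal G$, with infimum zero. This contradicts the claim. Thus $\mathcal G=\Omega$. The claim now shows that the distance to a given orbit is bounded, which is the last assertion.
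\end{proof}

\subsection{Proof of Proposition~\ref{PropCaps}}

We may assume that the configurations are not singular, and that $x_1=0$. Put $s_k=\max|x_i|$. After dividing by $s_k$ and extracting, we get configurations in $M_{t_ks_k}$ which converge to a non-singular flat configuration. It is enough to prove the conclusion along such a subsequence.

If the limit belongs to $\Omega$, it has a cap by Lemma~\ref{LemFlat}. Lemma~\ref{LemPerturb} gives caps of bounded girth for the rescaled configurations. Scaling back, we get caps of girth $O(s_k)$. This settles the case $\kappa<2\pi$.

Suppose that $\kappa=2\pi$. The limit could now satisfy $d_m=0$, and we avoid this by first reducing the size of each configuration. For $m=2$ there is nothing to do, so let $m\geq3$. Put $u=(d_2,\dots,d_{m-1})$, $|u|=\sqrt q$ and
\[N=|u|+|d_m|.\]
When $x_1=0$, the size $N$ is comparable to $\max|x_i|$. As $h$ is hyperbolic, \eqref{EqWall} shows that $d$ is at least a constant times $e$. Hence $|d_m|\geq c|u|^2-O(N^3)$. After changing the constant $c>0$, we have for small $N$
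\begin{equation}\label{EqLower}
|d_m|\geq cN^2.
\end{equation}

By Lemma~\ref{LemFlat}, the orbit of the origin $u=0$ comes within a bounded distance of every point of the Euclidean space $\Omega$. Choose finitely many points of this orbit, so that every unit vector has real scalar product at least $2$ with one of them. There is then $R$ such that, whenever $|u|\geq R$, one of these points $u_0$ satisfies $|u-u_0|\leq|u|-1$. Consider the pure braids sending these points to the origin. By homogeneity, if $|u|\geq R|d_m|>0$, one of them decreases $|u|$ by at least $|d_m|$ in the Euclidean model, and preserves $d_m$.

Apply this braid to the hyperbolic configuration, and move $x_1$ back to $0$. By \eqref{EqLower}, $N$ decreases by at least
\[|d_m|-O(N^3)\geq\tfrac c2N^2.\]
Repeat this as long as $|u|\geq R|d_m|$. The translation length of $h$ is positive and does not change, so $N$ is bounded below and the process stops.

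We have replaced each configuration by an equivalent one, of no greater size, with $|u|<R|d_m|$. Every rescaled limit now has $d_m\neq0$, and so belongs to $\Omega$. \qed

\section{Geometrisation}\label{SecProofs}

\subsection{Gluing the pieces}

\begin{proof}[Proof of Theorem~\ref{ThmStable}]
The developing map of a stable cone structure, extended by constants on the discs, has signed area $A$. So its holonomy lies in $X_\theta$.

Conversely, let $\rho\in X_\theta$ and apply Proposition~\ref{PropLimit}. It suffices to construct a stable cone structure with holonomy $\rho_k$ for one value of $k$.

Truncate the pieces of type (HYP) along short orbit curves, at the ends corresponding to the multicurve. By Lemma~\ref{LemPerturb}, for large $k$ they carry ordinary structures with holonomy $\rho_k$, bounded by orbit curves whose lengths are bounded below. Orient each boundary curve counterclockwise around the removed end, so that the piece lies on its right. Let $h_k$ be its holonomy. There are three cases.

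\smallskip
\emph{The other side is of type \emph{(HYP)}.} Both $h_k$ and $h_k^{-1}$ are conjugate to elements close to positive parabolics. They cannot both be small counterclockwise rotations, nor both positive parabolics. So $h_k$ is hyperbolic. One boundary curve lies to the right of the axis of $h_k$, and the other lies to the right of the axis of $h_k^{-1}$. We insert the annulus between them.

\smallskip
\emph{The other side is a disc $Z$ of type \emph{(SING)} with $\kappa(Z)<2\pi$.} Then $h_k$ is a rotation. Proposition~\ref{PropCaps} gives a cap on $Z$ of girth tending to $0$. Its boundary is a smaller concentric circle, and we insert the annulus between the two circles.

\smallskip
\emph{The other side is a disc $Z$ of type \emph{(SING)} with $\kappa(Z)=2\pi$.} The configuration on $Z$ is nearly singular. By Lemma~\ref{LemTwo}(1), we have $\beta_{m-1}+\kappa_m=2\pi+e$ with $e\geq0$ small. By Lemma~\ref{LemTwo}(2), $h_k$ is neither a small counterclockwise rotation nor a positive parabolic. It is conjugate to an element close to a positive parabolic, so it is hyperbolic. Proposition~\ref{PropCaps} again gives a cap of girth tending to $0$. The boundary of the piece of type (HYP) lies to the right of the axis, and is longer than that of the cap. It therefore lies to the right of the boundary of the cap, and we insert the annulus between them.

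\smallskip
As explained in Section~\ref{SecOrbit}, the developing maps fit together equivariantly. They define a stable cone structure with holonomy $\rho_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmOrdinary}]
Suppose that a disc of a stable structure contains $p_i$ and $p_j$. Then $\kappa_i+\kappa_j<2\pi$, that is, $\theta_i+\theta_j>2\pi$, and an arc joining them in this disc has length zero. Hence, for a non-pinched representation, the structure of Theorem~\ref{ThmStable} is ordinary. Openness follows from Lemma~\ref{LemPerturb}.

The representations pinched along a given arc form a copy of $X_{\theta'}$, where $\theta'$ is obtained by replacing $\theta_i$ and $\theta_j$ with the single angle $\theta_i+\theta_j-2\pi$. By Lemma~\ref{LemCocompact}, all the representations involved are non-elementary. So $X_\theta$ and $X_{\theta'}$ are smooth, of dimensions $6g-6+2n$ and $6g-8+2n$. There are countably many isotopy classes of arcs.
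\end{proof}

\subsection{Pinched representations}

\begin{proof}[Proof of Theorem~\ref{ThmSharp}]
There are hyperbolic metrics on $S$ with one cone point of angle $\varepsilon$ \cite{McOwen,Troyanov}. Regarded as stable structures, they have pinched holonomy. If $\theta_1/\pi$ is irrational, the image is not discrete, so it is dense by Lemma~\ref{LemCocompact}. In view of Theorem~\ref{ThmOrdinary}, it remains to show that a pinched $\rho$ is not the holonomy of an ordinary structure.

Define $r_0>0$ by $\theta_1(\cosh r_0-1)=4\pi g$, and note that $A<4\pi g$. In an ordinary structure, an embedded round cone at $p_1$ has radius less than $r_0$. So there is a simple geodesic arc from $p_1$ to $p_1$ or $p_2$ whose length lies in $(0,2r_0)$. We show that, for small $\varepsilon$, no simple arc has its $\rho$-length in this interval.

Let $D$ be a disc around the pinched arc. Its group fixes a point. By Theorem~\ref{ThmOrdinary} with $n=1$, the restriction of $\rho$ to $S\setminus D$ is the holonomy of a surface with one cone point, of angle $\varepsilon$. We use two facts about such surfaces when $\varepsilon<\pi$ \cite{TWZ,DP}. Disjoint essential simple arcs at the cone point are homotopic to geodesic loops which are disjoint or equal. The cone point has an embedded round neighbourhood of radius $r$, where $\cosh r=1/\sin(\varepsilon/2)$.

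Put a simple arc between marked points in minimal position with $\partial D$. If it lies in $D$, its $\rho$-length is zero. Otherwise, straighten its subarcs outside $D$ to geodesic loops, each of length at least $2r$. Consecutive loops are joined by simple arcs in $D$ separating $p_1$ from $p_2$. Together with an arc of $\partial D$, such an arc bounds a disc containing only $p_1$. Hence the developed loops meet at an angle within $\varepsilon$ of $\pm\theta_1$, modulo $2\pi$.

The two centres at the ends of our arc are thus joined by a broken geodesic, with segments of length at least $2r$ and angles at least $\min(\theta_1,2\pi-\theta_1)-\varepsilon$. As $\varepsilon\to0$ we have $r\to\infty$, while the angles stay bounded below. For small $\varepsilon$, the endpoints of any such path are at distance at least $r>2r_0$.
\end{proof}

\subsection{Side remarks}\label{SecRemarks}

The set of holonomies of ordinary structures is open and invariant under the pure mapping class group. So it contains every $\rho\in X_\theta$ whose orbit closure contains a non-pinched representation.

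Here are pinched representations which do come from ordinary structures. Suppose that $\kappa_1+\kappa_2+\kappa_3<2\pi$, and that $\kappa_1+\kappa_2$ and $\kappa_2+\kappa_3$ are irrational multiples of $\pi$. For these three points, $\Omega$ is a round sphere. The twists around $\{p_1,p_2\}$ and $\{p_2,p_3\}$ act on it by irrational rotations with different axes, so all pure braid orbits are dense. The configurations having an ordinary cap form a non-empty invariant open set, which is therefore all of $\Omega$.

Now take a stable structure in which exactly these three points are merged. By the arguments of Section~\ref{SecSing}, every nearby representation whose three centres are not all equal comes from an ordinary structure. This includes those for which exactly two of the centres coincide.

\end{document}
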